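\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\hd{\dim_{\mathcal H}}
\def\cN{\mathcal N}
\def\supp{\operatorname{supp}}
\def\ve{\varepsilon}
\def\vp{\varphi}

\title[Distance sets with empty interior]{Distance sets with empty interior above the Falconer threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A compact set $E\subset\R^d$ is now known to determine a set of distances of positive measure once $\hd(E)>d/2$, while an interval of distances is guaranteed for $\hd(E)>(d+1)/2$. We show that $d/2$ is not the threshold for intervals in two settings. First, for every $m\ge 3$, a generic $C^m$ metric in any smooth conformal class on a closed surface admits a compact set of dimension at least $1+cm^{-3}$ whose distance set is nowhere dense. Second, for the Euclidean distance, there are compact sets $E,F\subset\R^d$ with $\hd(E)+\hd(F)>d$, both of dimension arbitrarily close to $d/2$, whose joint distance set is nowhere dense. We also show that the threshold $1$ for a single set in the Euclidean plane would imply that the gaps between sums of two squares up to $X$ are $O_\ve(X^\ve)$.
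\end{abstract}

\maketitle

\section{Introduction}\label{sec intro}

The theorem of Mattila and Sj\"olin \cite{MS99} is a counterpart, for sets of measure zero, of Steinhaus' theorem on difference sets \cite{St20}. It says that
$$\Delta(E):=\{|x-y|:x,y\in E\}$$
contains an interval whenever $E\subset\R^d$ is compact and $\hd(E)>(d+1)/2$. Iosevich, Mourgoglou and Taylor \cite{IMT12} extended this to curved norms, and Greenleaf, Iosevich and Taylor \cite{GIT} to a large class of two-point configurations. We are concerned with two cases of the latter work. On a Riemannian manifold $(M,g)$, away from conjugate points, $\Delta^g(E):=\{d_g(x,y):x,y\in E\}$ contains an interval if $\hd(E)>(d+1)/2$ \cite[Cor.~1.3]{GIT}. For two sets in $\R^d$,
$$\Delta(E,F):=\{|x-y|:x\in E,\ y\in F\}$$
contains an interval if $\hd(E)+\hd(F)>d+1$ \cite[Thm.~1.5]{GIT}. That paper ends by raising the possibility of lower thresholds for particular configurations.

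The natural candidates are $d/2$ for one set and $d$ for the sum of two dimensions. These are the values given by Falconer's lattice example \cite{Fal85}. Falconer's conjecture, that $\hd(E)>d/2$ forces $\Delta(E)$ to have positive measure, was recently proved by OpenAI \cite{OAI}; see also \cite{BIY,ILLLR}, and \cite{Norms} for curved norms. It is therefore natural to ask whether positive measure can be upgraded to nonempty interior at the same threshold. Progress on the interior problem for product sets and for pinned distances can be found in \cite{KPS,BFOP}.

The earlier obstructions known to us do not answer this question. The constructions of M\'ath\'e \cite{Mathe} and of Denson, Pramanik and Zahl \cite{DPZ} avoid a countable set of distances, but reach only dimension $d/2$ and dimension $1$, respectively. The examples of Mattila \cite{Mat85} and of Iosevich and Senger \cite{IS16} show that a distance measure can have unbounded density, not that its support has gaps. Those of Bishop, Drillick and Ntalampekos \cite{BDN} concern norms of low regularity.

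Our main result gives a negative answer on surfaces, at every finite order of smoothness. Write $g_f:=e^{2f}g$.

\begin{theorem}\label{thm surface}
There is an absolute constant $c>0$ with the following property. Let $(M,g)$ be a smooth, closed, connected Riemannian surface, let $m\ge3$ be an integer, and let $T\subset(0,\infty)$ be countable. Then, for all $f$ in a residual subset of $C^m(M)$, every nonempty open subset of $M$ contains a compact set $E$ with
$$\hd(E)\ge1+cm^{-3}\qquad\text{and}\qquad\Delta^{g_f}(E)\cap T=\emptyset .$$
\end{theorem}

If $T$ is dense, the compact set $\Delta^{g_f}(E)$ is nowhere dense. For smooth metrics, the same proof goes beyond dimension one by any prescribed amount short of a power. By a \emph{gauge} we mean a continuous increasing function $\psi:(0,1]\to(0,\infty)$, and $\mathcal H^\psi$ is the associated Hausdorff measure.

\begin{theorem}\label{thm smooth}
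Let $(M,g)$ and $T$ be as above, and let $\psi$ be a gauge such that $\psi(\tau)/\tau^{1+\ve}\to\infty$ as $\tau\to0$, for every $\ve>0$. Then, for all $f$ in a residual subset of $C^\infty(M)$, there is a compact $E\subset M$ with $\mathcal H^\psi(E)>0$ and $\Delta^{g_f}(E)\cap T=\emptyset$.
\end{theorem}

For two sets, the answer is negative for the Euclidean distance itself.

\begin{theorem}\label{thm two}
Let $d\ge2$, $0<b<d/2$ and $0<a<d$, and suppose that
\begin{equation}\label{cond two}
a+b<d+1-\frac{2b}d .
\end{equation}
For every countable $T\subset(0,\infty)$ there are compact sets $E,F\subset\R^d$ with $\hd(E)=a$, $\hd(F)=b$ and $\Delta(E,F)\cap T=\emptyset$.
\end{theorem}

Note that the right side of \eqref{cond two} exceeds $d$.

We do not decide whether $\hd(E)>d/2$ suffices for a single set and the Euclidean distance. Our last result shows that a positive answer would have strong arithmetic consequences.

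\begin{theorem}\label{thm gaps}
Let $0<s_0<d$, and suppose that $\Delta(E)$ has nonempty interior for every compact $E\subset\R^d$ with $\hd(E)>s_0$. Let $Q$ be a positive definite real quadratic form in $d$ variables, and let $\theta>1-d/(2s_0)$. Then $[X,X+X^\theta]$ meets $Q(\Z^d)$ for all sufficiently large $X$.
\end{theorem}

The idea behind Thm.~\ref{thm surface} is as follows. Put $y$ on one of $N$ parallel lines. For each line, the equation $d_g(x,y)=t$ defines a nonlinear projection $x\mapsto y$. Suppose that, at most points $x$ of another $N$ lines, the slopes of these $N$ projections are close to fractions with a common denominator of size $N^{O(1)}$. Then a set of dimension greater than one can have small image under all of the projections, and we delete these images. Dirichlet's theorem only provides a denominator exponential in $N$. The main work is to obtain a polynomial one by a perturbation of the metric that is small in $C^m$.

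The use of lattices to produce small projections in rational directions goes back to Kaufman and Mattila \cite{KM75}. Successive corrections at increasing frequencies are in the spirit of Nash \cite{Nash}. Cairo and Zhang \cite{CZ} obtained a power loss from perturbations of finite smoothness in a different problem, the Mizohata--Takeuchi conjecture.

\section{Examples}\label{sec examples}

We record some consequences of the theorems. The verifications are in Sec.~\ref{sec details}.

\subsection{Riemannian distance sets}\

\smallskip
{\bf Metrics of almost constant curvature:} The metrics in Thm.~\ref{thm surface} may be as close as we like to the standard ones.

\begin{corollary}\label{cor const}
Let $g$ be a flat metric on the $2$-torus, the round metric on $\mathbb S^2$, or a hyperbolic metric on a closed surface. For every $m$, every $C^m$ neighborhood of $g$ contains a metric for which some compact set of dimension greater than $1$ has no two distinct points at rational distance.
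\end{corollary}

Thus no argument that is stable under $C^m$-small changes of the metric, for some finite $m$, can prove nonempty interior above dimension one in the plane.

\subsection{Euclidean distance sets}\

\smallskip
{\bf The line $a+b=d$:} The expected two-set threshold fails at every point of this line, with the possible exception of its midpoint.

\begin{corollary}\label{cor line}
If $0<b<a$ and $a+b=d$, there are compact $E,F\subset\R^d$ with $\hd(E)>a$ and $\hd(F)>b$ such that $\Delta(E,F)$ is nowhere dense.
\end{corollary}

{\bf Positive measure versus interior:} The two problems have different thresholds, even when both sets have dimension greater than one.

\begin{corollary}\label{cor fat}
Let $d\ge3$ and
$$1<b<\frac{d(d+1)}{2(d+2)},\qquad\max\Big\{d-b,\frac{d+1}2\Big\}<a<d+1-b-\frac{2b}d .$$
Then $\Delta(E,F)$ has positive Lebesgue measure for every pair of compact sets in $\R^d$ of dimensions $a$ and $b$, but is nowhere dense for some such pair.
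\end{corollary}

For example, one may take $d=3$, $a=2.1$ and $b=1.1$.

\medskip
{\bf Sums of two squares:} Bambah and Chowla \cite{BC47} showed that the gaps between sums of two squares up to $X$ are $O(X^{1/4})$. As far as we know, the exponent has not been improved.

\begin{corollary}\label{cor squares}
If the Mattila--Sj\"olin threshold in $\R^2$ can be lowered below $4/3$, then these gaps are $O(X^\theta)$ for some $\theta<1/4$. If it can be lowered to $1$, they are $O_\ve(X^\ve)$ for every $\ve>0$.
\end{corollary}

\section{Background}\label{sec back}

We write $\|x\|$ for the distance from $x\in\R$ to $\Z$, and refer to \cite{Mat95} for Hausdorff measures.

All of our sets come from a Cantor construction with widely separated scales, which we arrange as follows. Let $0<s<d$. A sequence $w_N$ of bounded, nonnegative, locally Riemann integrable functions on $\R^d$ is \emph{$s$-thick} if $w_N\,dx\to dx$ vaguely and
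\begin{equation}\label{def thick}
\int_{B(x,\tau)}w_N\le C\tau^d+\ve_N\tau^s\quad\text{for all }x\in\R^d,\ \tau>0,\qquad\text{where }\ve_N\to0 .
\end{equation}
This notion is invariant under similarities. For a gauge $\psi$, put
$$|\mu|_\psi:=\sup\{\mu(B(x,\tau))/\psi(\tau):x\in\R^d,\ 0<\tau\le1\}.$$

\begin{lemma}\label{lem thin}
Let $\mu\ne0$ be a measure with a bounded, compactly supported, Riemann integrable density. If $w_N$ is $s$-thick and $\tau^s\lesssim\psi(\tau)$ on $(0,1]$, then
$$(w_N\mu)(\R^d)\to\mu(\R^d)\qquad\text{and}\qquad\limsup_{N\to\infty}|w_N\mu|_\psi\le|\mu|_\psi .$$
\end{lemma}

\begin{proof}
The mass given by $w_N\mu$ to any fixed cube tends to its $\mu$-mass. This proves the first claim. Cover each ball by the cubes of a fine grid that meet it. Since $\mu$ has bounded density, we get $(w_N\mu)(B)\le\mu(B)+o(1)$, uniformly over balls of radius at most $1$. This handles radii $\tau\ge\tau_0$, for any fixed $\tau_0>0$. For $\tau\le\tau_0$, \eqref{def thick} gives $(w_N\mu)(B(x,\tau))\lesssim(\tau_0^{d-s}+\ve_N)\psi(\tau)$, and we take $\tau_0$ small.
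\end{proof}

Start with Lebesgue measure $\mu_0$ on the unit ball and apply the lemma infinitely often, with a new thick sequence each time. Taking $N$ large at each step, we obtain measures $\mu_n$ with decreasing supports, masses bounded below, and $|\mu_n|_\psi$ bounded above. We call this a \emph{thinning}. The mass distribution principle, applied to a weak limit of the $\mu_n$, gives
\begin{equation}\label{eqn limit}
\mathcal H^\psi\Big(\bigcap_n\supp\mu_n\Big)>0 .
\end{equation}

The simplest thick sequences come from periodic sets.

\begin{lemma}\label{lem periodic}
Let $X_N\subset\R^d$ be periodic with respect to lattices having fundamental domains of diameter tending to $0$. Suppose that $X_N$ has $\mathcal D_N$ points per unit volume and is $c\,\mathcal D_N^{-1/d}$-separated, with $c>0$ fixed. If $s<d$ and $\mathcal D_N\delta_N^s\to\infty$, there is an $s$-thick sequence supported in the closed $\delta_N$-neighborhoods of the $X_N$.
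\end{lemma}

\begin{proof}
Dropping the index, let $w=(\mathcal D|B(0,\delta)|)^{-1}\sum_{x\in X}1_{B(x,\delta)}$. This is periodic with mean $1$, which gives the vague convergence. Its integral over a ball of radius $\tau$ is
$$\lesssim\tau^d+\mathcal D^{-1}\min\{1,(\tau/\delta)^d\}\le\tau^d+(\mathcal D\delta^s)^{-1}\tau^s .\qedhere$$
\end{proof}

Next we fix notation for functions depending on a large parameter $N$. For $\Lambda\ge1$, we write
$$h=O(\eta;\Lambda)\quad\text{if}\quad\|h\|_{C^l}\le C_l\,\eta\,\Lambda^l\ \text{ for all }l\ge0,$$
with $C_l$ independent of $N$. A map or vector field $G$ is \emph{$\Lambda$-tame} if its derivatives of each order $l\ge1$ are $O(\Lambda^{l-1})$. Equivalently, all derivatives of positive order of $\Lambda G(\cdot/\Lambda)$ are uniformly bounded. This rescaling commutes with composition, inversion and passage to the flow. Hence, by the chain rule and Gronwall's inequality, the following are $\Lambda$-tame: compositions of $\Lambda$-tame maps, their inverses when the Jacobian is bounded below, and time-one maps of $\Lambda$-tame vector fields. Parameters are included by treating them as additional variables.

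Finally, we quote two results. In the Banach--Mazur game on a topological space, two players alternately choose nested nonempty open sets. If the second player can force the intersection to lie in a set $\mathcal P$, then $\mathcal P$ is residual \cite[Thm.~8.33]{Kec}. The other result is used only for Cor.~\ref{cor fat}. It follows from Liu's pinned distance theorem \cite{Liu} and Mattila's sharp decay of spherical averages in dimensions up to $(d-1)/2$ \cite{Mat87}.

\begin{theorem}[\cite{Liu,Mat87}]\label{thm measure}
If $E,F\subset\R^d$ are compact, $\hd(E)>(d+1)/2$ and $\hd(E)+\hd(F)>d$, then $\Delta(E,F)$ has positive Lebesgue measure.
\end{theorem}

\section{Proof of Theorems \ref{thm surface} and \ref{thm smooth}}\label{sec proof}

Given $m\ge3$, set
\begin{equation}\label{def constants}
D=2m+32,\qquad n_0=8D+2,\qquad K=10n_0D(4D+1),\qquad s_m=1+\frac1{2K+9},
\end{equation}
so that $s_m\ge1+cm^{-3}$. Let $r=10^{-3}$, $\mathbf e=(1,1)/\sqrt2$, $A=[-r,r]^2$ and $B=\mathbf e+A$. Let $A',B'$ be the concentric closed squares of half the size. The following proposition removes one distance between one pair of small squares.

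\begin{proposition}\label{prop local}
There is an absolute constant $\gamma>0$ with the following property. Let $m\ge3$, and let $F$ be smooth on $\overline{B(0,10)}\subset\R^2$, with $\|F\|_{C^2}\le\gamma$. Then there are $\vp_N\in C_c^\infty(B(0,1))$ with $\|\vp_N\|_{C^m}\to0$, and an $s_m$-thick sequence $w_N$, such that for large $N$ no geodesic of length $1$ of the metric $e^{2(F+\vp_N)}|dz|^2$ joins $A'\cap\supp w_N$ to $B'\cap\supp w_N$.
\end{proposition}

We first deduce the theorems. For Thm.~\ref{thm surface}, it suffices to treat one open set $O\subset M$, since $M$ has a countable base. Let $\psi(\tau)=\tau^{s_m}$ and $T=\{t_1,t_2,\dots\}$. We describe a strategy for the second player in the Banach--Mazur game on $C^m(M)$.

Choose a smooth $f_0$ in the opponent's first set, take isothermal coordinates around a point of $O$, and dilate them. We obtain a chart $B(0,100)$ inside $O$ in which
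$$g_f=c_0^2\,e^{2F_f}|dz|^2,\qquad\|F_f\|_{C^2}<\gamma/10,$$
for all $f$ in a neighborhood of $f_0$. Here $c_0$ is a constant, which we may take to be $1$ after rescaling $g$ and $T$. All our moves will lie in this neighborhood. During the game we carry out a thinning in this chart.

At the $n$th move, choose a smooth $f$ in the current open set. Let $\Omega\subset\overline{B(0,1)}$ be the support of the current measure. Suppose that $x_0,y_0\in\Omega$ and $d_{g_f}(x_0,y_0)=t_n$. Then $|\log(t_n/|x_0-y_0|)|\le\gamma/10$. Apply the similarity taking $x_0$ to $0$ and $y_0$ to $\mathbf e$, and divide the metric by $t_n^2$. The result satisfies the hypothesis of Prop.~\ref{prop local}, and this remains true for every smooth $f$ in our neighborhood.

By compactness, finitely many of the corresponding open sets $\operatorname{int}A'\times\operatorname{int}B'$ cover all such pairs $(x_0,y_0)$. On the compact remainder of $\Omega\times\Omega$ we have $d_{g_f}\ne t_n$. Observe that
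$$e^{-\|\vp\|_\infty}d_{g_f}\le d_{g_{f+\vp}}\le e^{\|\vp\|_\infty}d_{g_f},$$
so omitting the value $t_n$ on a compact set of pairs is an open condition on $f$.

Now apply the proposition to each of the finitely many pairs of squares in turn, adding $\vp_N$ to $f$ and multiplying the measure by $w_N$. Each time, take $N$ so large that $f$ stays in the current open set, the earlier omissions persist, and the requirements of the thinning are met. At the end, the support $\Omega_n$ of the measure satisfies $t_n\notin\Delta^{g_f}(\Omega_n)$. We play a neighborhood of $f$ on which this remains true.

For every $f$ in the intersection of the sets played, $E=\bigcap_n\Omega_n$ has no distances in $T$, and $\hd(E)\ge s_m$ by \eqref{eqn limit}. This proves Thm.~\ref{thm surface}.

For Thm.~\ref{thm smooth}, we play the same game in $C^\infty(M)$ with the given gauge. Every neighborhood of $f$ contains a $C^m$ ball about $f$ for some $m\ge3$, and we use the proposition with that $m$. Lemma \ref{lem thin} applies because $\tau^{s_m}\lesssim\psi(\tau)$ for every $m$.

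\medskip
It remains to prove Prop.~\ref{prop local}. From now on, implicit constants may depend on $F$ and $m$, but not on $N$, which is assumed to be large.

\medskip
{\bf Step 1: Projections and their slopes.} The unit speed geodesics of $e^{2F}|dz|^2$ solve
\begin{equation}\label{eqn geod}
\dot z=e^{-F}(\cos\theta,\sin\theta),\qquad\dot\theta=e^{-F}\,\mathbf n\cdot\nabla F,\qquad\mathbf n=(-\sin\theta,\cos\theta).
\end{equation}
For times $0\le\tau\le1$, the flow of \eqref{eqn geod} is within $O(\|F\|_{C^2})$ of the Euclidean flow in $C^1$, with an absolute constant. Each nondegeneracy assertion below is an open condition on the flow in $C^1$. We check it for $F=0$, and choose $\gamma$ so that it holds whenever $\|F\|_{C^2}\le2\gamma$.

Let $|x_1|\le1/10$, $|x_2|\le2r$ and $|b-1/\sqrt2|\le2r$. There is a unique $\theta(x,b)\in[\pi/6,\pi/3]$ for which the geodesic of length $1$ leaving $x$ at this angle ends on the line $z_2=b$. Write its endpoint as $(p(x,b),b)$, and put $\sigma=\tan\theta$. For $F=0$,
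$$\theta=\arcsin(b-x_2),\qquad p=x_1+\cos\theta .$$
Every geodesic of length $1$ from $x\in A$ to $y\in B$ has initial angle in $[\pi/6,\pi/3]$, and therefore
\begin{equation}\label{eqn endpoint}
y_1=p(x,y_2).
\end{equation}
If $x$ moves along a level curve of $p(\cdot,b)$, then the endpoint and the length of the geodesic stay fixed. By the first variation formula, the level curve is orthogonal to the initial direction. Since the metric is conformal, this means that
\begin{equation}\label{eqn slope}
\partial_{x_2}p=\sigma\,\partial_{x_1}p .
\end{equation}

Now let $|a|\le r$ and $|b-1/\sqrt2|\le r$. Denote by $\tau\mapsto\Psi_{ab}(u,\tau)$ the geodesic above that starts at $(u,a)$. For $F=0$, the map $\Psi_{ab}(u,\tau)=(u+\tau\cos\theta,a+\tau\sin\theta)$ is affine and invertible. Hence $\Psi_{ab}$ is a diffeomorphism of $[-\frac1{10},\frac1{10}]\times[0,1]$ onto its image. Let $U_{ab}$ be the first component of its inverse.

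Each of these geodesics crosses the line $z_2=1/3$ once, transversally, at a point $(v_{ab}(u),1/3)$. Here $v_{ab}'$ is close to $1$ and $|v_{ab}(u)-u-1/3|\le4r$. For $|v-1/3|\le10r$, let $\Theta_{ab}(v)$ be the angle at $(v,1/3)$ of the geodesic of this family through that point. For $F=0$ it equals $\arcsin(b-a)$, so
\begin{equation}\label{eqn twist}
|\partial_a\Theta_{ab}|\ge1,\qquad|\partial_b\Theta_{ab}|\ge1 .
\end{equation}

\medskip
{\bf Step 2: Choice of the lines.} Divide the ranges of $a$ and $b$ into $N$ equal intervals each. Choose $a_1,\dots,a_N$ and $b_1,\dots,b_N$ independently and uniformly, one from each interval. We use a single index $k=(i,j)$ for the pair $(a_i,b_j)$, and put $\kappa=N^{-7}$.

Fix $v$ and $k\ne k'$. At least one of the two random variables defining $\Theta_k$ does not enter $\Theta_{k'}$. By \eqref{eqn twist}, the probability that $|\Theta_k(v)-\Theta_{k'}(v)|<\kappa$ is $O(N\kappa)$. There are at most $N^4$ pairs $k,k'$. We may therefore fix the $a_i$ and $b_j$ so that, outside a set of $v$ of measure $O(N^{-2})$,
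\begin{equation}\label{eqn transv}
|\Theta_k(v)-\Theta_{k'}(v)|\ge\kappa\qquad\text{for all }k\ne k' .
\end{equation}

For a smooth $\vp$ with $\|\vp\|_{C^2}\le\gamma$ and for $|u|\le2r$, let $\sigma_k[\vp](u)$ be the slope $\sigma((u,a_i),b_j)$ computed for $F+\vp$. Write
$$\sigma_k[\vp]=\sigma_k[0]+L_k\vp+\cN_k(\vp),$$
where $L_k$ is the linearization at $\vp=0$. The symbols $\Psi_k,U_k,v_k,\Theta_k$ always refer to the unperturbed metric, so their derivatives of every order are bounded uniformly in $k$ and $N$.

\medskip
{\bf Step 3: Changing the slopes.} We estimate $\cN_k$, and then invert all of the $L_k$ at once, off small sets.

\begin{lemma}\label{lem nonlinear}
Suppose that $\Lambda\ge N$, $\vp=O(\eta;\Lambda)$ and $\vp'=O(\eta';\Lambda)$, where $\eta'\le\eta\le\Lambda^{-3}$. Then, uniformly in $k$,
$$\cN_k(\vp+\vp')-\cN_k(\vp)=O(\eta\eta'\Lambda^7;\Lambda).$$
\end{lemma}

\begin{proof}
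For $0\le\alpha,\beta\le1$, put
$$\vp_{\alpha\beta}=\frac{\alpha\vp}{\eta\Lambda^3}+\frac{\beta\vp'}{\eta'\Lambda^3},\qquad G(u,\alpha,\beta)=\sigma_k[\vp_{\alpha\beta}](u).$$
The derivatives of order $l$ of $\vp_{\alpha\beta}(z)$ in $(z,\alpha,\beta)$ are $O(\Lambda^{l-3})$. In particular, $\|F+\vp_{\alpha\beta}\|_{C^2}\le2\gamma$, and the corresponding vector field \eqref{eqn geod} is $\Lambda$-tame in $(z,\theta,\alpha,\beta)$. The function $G$ is obtained from the time-one map by inversion in the variable $\theta$, followed by $\tan$. So $G$ is $\Lambda$-tame.

With $\alpha_0=\eta\Lambda^3$ and $\beta_0=\eta'\Lambda^3$, the expression to be estimated is
$$\int_0^{\beta_0}\big(\partial_\beta G(u,\alpha_0,\beta)-\partial_\beta G(u,0,0)\big)\,d\beta .$$
Its $l$th derivative in $u$ is $O(\beta_0(\alpha_0+\beta_0)\Lambda^{l+1})=O(\eta\eta'\Lambda^{l+7})$.
\end{proof}

\begin{lemma}\label{lem linear}
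Let $N^{14}\le\Lambda\le N^{O(1)}$ and $\eta\le1$. Suppose that $e_k=O(\eta;\Lambda)$ on $[-2r,2r]$, uniformly in $k$. Then there is $\vp\in C_c^\infty(B(0,1))$ with
$$\vp=O(N^{18}\eta;N^{10}\Lambda)$$
and the following property. For each $k$ there is a set of measure $O(N^{-2})$ such that, for $u\in[-r,r]$ outside this set and every $J$,
$$|L_k\vp(u)-e_k(u)|\le C_JN^{-J}.$$
\end{lemma}

\begin{proof}
If $V$ denotes the vector field \eqref{eqn geod}, its first variation in the direction $\vp$ is $-\vp V+e^{-F}(\mathbf n\cdot\nabla\vp)\partial_\theta$. Duhamel's formula and implicit differentiation give
\begin{equation}\label{eqn L}
L_k\vp(u)=\int_0^1\Big(\alpha_k(u,\tau)\,(\mathbf n\cdot\nabla\vp)(\Psi_k(u,\tau))+\beta_k(u,\tau)\,\vp(\Psi_k(u,\tau))\Big)\,d\tau,
\end{equation}
where $\alpha_k,\beta_k$ are smooth, with uniform bounds.

For $F=0$, turning the geodesic through an infinitesimal angle at time $\tau$ is compensated by turning it through $-(1-\tau)$ times that angle at time $0$. Thus $\alpha_k=-(1-\tau)\sec^2\theta$ in this case, while $\mathbf n\cdot\nabla U_k=-1/\sin\theta$. Consequently, in general, $\alpha_k\,\mathbf n\cdot\nabla U_k$ is bounded below by a positive constant near the crossing of $z_2=1/3$, where $\tau$ is close to $\sqrt2/3$.

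Fix $\zeta_0\in C_c^\infty(-1,1)$, nonnegative and of integral $1$, and put
$$\zeta(z)=\kappa^{-2}\zeta_0\big(\kappa^{-2}(z_2-1/3)\big).$$
For $h\in C_c^\infty(-2r,2r)$, the function $h(U_k)\zeta$ extends by zero to an element of $C_c^\infty(B(0,1))$. Since $U_k=u$ along the geodesic $\Psi_k(u,\cdot)$, \eqref{eqn L} yields
\begin{equation}\label{eqn own}
L_k\big(h(U_k)\zeta\big)=c_kh'+\tilde c_kh,
\end{equation}
where
$$c_k=\int\alpha_k(\mathbf n\cdot\nabla U_k)\,\zeta\,d\tau,\qquad\tilde c_k=\int(\alpha_k\,\mathbf n\cdot\nabla\zeta+\beta_k\zeta)\,d\tau .$$
Use $z_2$ as the variable of integration, and integrate by parts in the term containing $\nabla\zeta$. This shows that $c_k$ and $\tilde c_k$ are bounded in every $C^l$, uniformly in $k$ and $N$, and that $c_k\gtrsim1$.

Solve $c_kh'+\tilde c_kh=e_k$ with $h(0)=0$. Multiply the solution by a fixed cutoff supported in $(-2r,2r)$ and equal to $1$ near $[-r,r]$, and call the result $h_k$. Then $h_k=O(\eta;\Lambda)$. Let
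$$S(u)=1-N^2\sum_{\nu\in\Z}\zeta_0\big(N^2(u-\nu)\big).$$
This function is $1$-periodic, has mean zero, has Fourier coefficients bounded by $1$, and equals $1$ where $\|u\|>N^{-2}$. With $\omega=N^8\Lambda$, define
$$\vp=\sum_kh_k(U_k)\,S(\omega U_k)\,\zeta .$$
There are $N^2$ terms, $S=O(N^2;N^2)$ and $\zeta=O(N^{14};N^{14})$. This gives the stated bound on $\vp$.

Fix $k$. Discard those $u\in[-r,r]$ for which $\|\omega u\|\le N^{-2}$, and those for which \eqref{eqn transv} fails at $v=v_k(u)$. They have measure $O(N^{-2})$. For any remaining $u$, \eqref{eqn own} shows that the $k$th term of $\vp$ contributes exactly $e_k(u)$ to $L_k\vp(u)$.

Consider a term with $k'\ne k$, and put $\phi(\tau)=U_{k'}(\Psi_k(u,\tau))$. At the crossing of $z_2=1/3$, the geodesic makes an angle at least $\kappa$ with the level curve of $U_{k'}$, so $|\phi'|\gtrsim\kappa$ there. The geodesic stays in $\supp\zeta$ for time $O(\kappa^2)$, and all derivatives of $\phi$ are bounded. Hence $|\phi'|\gtrsim\kappa$ throughout that time.

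Expand $S$ in a Fourier series. By \eqref{eqn L}, the contribution of this term is
$$\sum_{\nu\ne0}\int A_\nu(\tau)\,e^{2\pi i\nu\omega\phi(\tau)}\,d\tau,\qquad A_\nu=O(|\nu|N^{O(1)};\Lambda),$$
with $A_\nu$ compactly supported in that time interval. Here we used $\Lambda\ge\kappa^{-2}$. Since $1/\phi'=O(\kappa^{-1};\kappa^{-1})$, each integration by parts gains a factor
$$\frac{\Lambda}{|\nu|\omega\kappa}=\frac1{|\nu|N}.$$
The sum over $\nu$ and $k'$ is therefore $O(N^{-J})$ for every $J$.
\end{proof}

{\bf Step 4: A common denominator of polynomial size.} Recall the constants in \eqref{def constants}.

\begin{lemma}\label{lem rational}
There are $\vp_N\in C_c^\infty(B(0,1))$ with $\|\vp_N\|_{C^m}\to0$, and sets $G_1,\dots,G_N\subset[-r,r]$ whose complements in $[-r,r]$ have measure $O(1/N)$, with the following property. For every $i$ and $u\in G_i$, there is an integer $1\le q\le N^K$ such that
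$$\big\|q\,\sigma_{(i,j)}[\vp_N](u)\big\|\le N^{-4}\qquad\text{for all }1\le j\le N .$$
\end{lemma}

\begin{proof}
Put $\Lambda=N^{10n_0}$ and $H=\Lambda^D$. We first choose target slopes. Fix $\chi\in C_c^\infty(-1,1)$ with $\sum_\nu\chi(u-\nu)=1$. Take the Taylor polynomial of degree $D-1$ of $\sigma_k[0]$ in powers of $u-\nu/\Lambda$. Round each coefficient to the nearest element of $H^{-1}\Z$, and call the result $P_{k\nu}$. Set
$$\sigma_k^*(u)=\sum_\nu\chi(\Lambda u-\nu)P_{k\nu}(u).$$
Taylor's theorem gives
$$e_k^1:=\sigma_k^*-\sigma_k[0]=O(\Lambda^{-D};\Lambda).$$

For a fixed $u$, at most two values of $\nu$ contribute. Hence every $H\sigma_k^*(u)$ is a combination, with integer coefficients of size $O(H)$, of at most $2D$ real numbers
$$\xi=\chi(\Lambda u-\nu)(u-\nu/\Lambda)^l,\qquad0\le l<D,$$
which \emph{do not depend on $k$}. By Dirichlet's theorem, there is $1\le q'\le H^{4D}$ with $\|q'\xi\|\le H^{-2}$ for all of these numbers. Then $q=Hq'$ satisfies
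\begin{equation}\label{eqn dirichlet}
q\le H^{4D+1}=N^K,\qquad\|q\sigma_k^*(u)\|\lesssim H^{-1}\quad\text{for all }k .
\end{equation}

It remains to attain the targets with error $O(H^{-4D-2})$. Put
$$\Lambda_n=N^{10n}\Lambda,\qquad\eta_n=\Lambda^{-(n+1)D/2},$$
and note that $\Lambda_n\le\Lambda^2$ for $n\le n_0$, and that $N^{18}\le\Lambda$. Start with $\Phi_0=0$. Suppose that $1\le n\le n_0$ and that we have
$$e_k^n=O(\eta_n;\Lambda_{n-1}),\qquad\Phi_{n-1}=O(\Lambda^{1-D};\Lambda_{n-1}).$$
Lemma \ref{lem linear}, applied to the $e_k^n$, gives a function $\vp^n=O(\Lambda\eta_n;\Lambda_n)$. Define
$$\Phi_n=\Phi_{n-1}+\vp^n,\qquad e_k^{n+1}=\cN_k(\Phi_{n-1})-\cN_k(\Phi_n).$$
Then $\Phi_n=O(\Lambda^{1-D};\Lambda_n)$. By Lemma \ref{lem nonlinear}, and because $D\ge32$,
$$e_k^{n+1}=O\big(\Lambda^{1-D}\cdot\Lambda\eta_n\cdot\Lambda^{14};\Lambda_n\big)=O(\eta_{n+1};\Lambda_n).$$
This estimate holds on all of $[-2r,2r]$, so the induction continues.

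Let $\vp_N=\Phi_{n_0}$. Then $\|\vp_N\|_{C^m}\lesssim\Lambda^{1-D+2m}\to0$. Obtain $G_i$ by removing from $[-r,r]$ the exceptional sets of Lemma \ref{lem linear} for all $n\le n_0$ and all $k=(i,j)$, $1\le j\le N$. The measure removed is $O(N\cdot N^{-2})$. Since
$$\sum_{n=1}^{n_0}e_k^n=\sigma_k^*-\sigma_k[0]-\cN_k(\Phi_{n_0-1}),$$
we have, on $G_i$ and for these $k$,
$$\sigma_k[\vp_N]=\sigma_k[0]+\sum_{n=1}^{n_0}L_k\vp^n+\cN_k(\Phi_{n_0})=\sigma_k^*-e_k^{n_0+1}+O(N^{-J}).$$
Finally, $\eta_{n_0+1}=H^{-4D-2}$. Taking $J$ large and using \eqref{eqn dirichlet}, we get $\|q\sigma_k[\vp_N](u)\|\lesssim H^{-1}$, which is less than $N^{-4}$ for large $N$.
\end{proof}

{\bf Step 5: The weights.} In this step, $p$ and $\sigma$ refer to $F+\vp_N$. As $m\ge3$, the functions $p$ are bounded in $C^2$, uniformly in $N$. Put
$$\rho=N^{-K-4},\qquad\lambda=N^{-2K-6},\qquad\delta=N^{-2K-8},$$
so that $\delta=\rho^2=N^{-2}\lambda$ and $N^{K+2}\lambda=\rho$.

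Divide $[-r,r]$ into intervals of length $\rho$, discarding any remainder. For each $i$ and each interval meeting $G_i$, choose a point $u_*\in G_i$ in that interval, and let $q$ be the integer given by Lemma \ref{lem rational}. Form the closed squares of side $\delta$ centered at
\begin{equation}\label{def cell}
(u_*+n\lambda,\ a_i+lq\lambda),\qquad0\le n<\rho/\lambda,\quad0\le l<N^2 .
\end{equation}
We call this collection of $\rho/\delta$ squares a \emph{cell}. It lies within $O(\rho)$ of $x_*=(u_*,a_i)$.

Let $x$ belong to the square \eqref{def cell}, and let $|b-b_j|\le\delta$. By Taylor's theorem, \eqref{eqn slope} and $\rho^2=\delta$,
$$p(x,b)=p(x_*,b_j)+\lambda\,\partial_{x_1}p(x_*,b_j)\big(n+lq\,\sigma(x_*,b_j)\big)+O(\delta).$$
The number $n+lq\sigma(x_*,b_j)$ is within $N^2\cdot N^{-4}=\delta/\lambda$ of an integer of size $O(\rho/\lambda)$. For fixed $j$, the values coming from one cell are therefore covered by $O(\rho/\lambda)$ intervals of length $O(\delta)$. There are $O(N/\rho)$ cells. Hence there is a finite union $Y_j$ of open intervals such that
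\begin{equation}\label{eqn shadow}
|Y_j|\lesssim N\delta/\lambda=1/N,\qquad p(x,b)\in Y_j\ \text{ if $x$ is in a cell and }|b-b_j|\le\delta .
\end{equation}

Define $w_N=1$ outside $A\cup B$. On $A$, let $w_N$ be $2r/(N\delta)$ times the sum of the indicator functions of all the squares \eqref{def cell}. On $B$, let it be $2r/(N\delta)$ times the sum of the indicator functions of the closed sets
$$(\R\setminus Y_j)\times[b_j,b_j+\delta],\qquad1\le j\le N .$$
By \eqref{eqn endpoint} and \eqref{eqn shadow}, no geodesic of length $1$ joins $A'\cap\supp w_N$ to $B'\cap\supp w_N$.

We check that $w_N$ is $s_m$-thick. A cell has mass $\rho\cdot2r/N$, which is the area of the product of its interval with the interval containing $a_i$. It lies within $O(1/N)$ of that rectangle, and only a proportion $O(1/N)$ of the rectangles have no cell. This gives the vague convergence on $A$. On $B$, it follows in the same way from $|Y_j|\lesssim1/N$.

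Consider a ball of radius $\tau$ and the cells belonging to one $a_i$. Each square has mass $O(\delta/N)$. If $\tau\ge\lambda$, the ball meets $O(N^2\tau/\lambda)=O(\tau/\delta)$ of these squares. If $\tau\le\lambda$, it meets $O(1)$ of them, because $q\ge1$. These cells therefore give the ball mass $O(N^{-1}\min\{\tau,\tau^2/\delta\})$. The same is true of the strip belonging to one $b_j$. Only $O(1+N\tau)$ values of $i$ and $j$ contribute, so
$$\int_{B(x,\tau)}w_N\lesssim\tau^2+N^{-1}\min\{\tau,\tau^2/\delta\}\le\tau^2+N^{-1}\delta^{1-s_m}\tau^{s_m}.$$
Since $N^{-1}\delta^{1-s_m}=N^{-1/(2K+9)}\to0$, this is \eqref{def thick}. The proof of Prop.~\ref{prop local}, and hence of Thms.~\ref{thm surface} and \ref{thm smooth}, is complete. \qed

\section{Details of the Euclidean results and corollaries}\label{sec details}

\subsection{Two sets (Thm.~\ref{thm two})} The smaller set is modeled on a lattice, and the larger one on rational points with varying denominators.

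By \eqref{cond two}, we can choose $\beta$ with
$$b/d<\beta<1/2,\qquad a<d+1-(d+2)\beta .$$
Fix $t>0$. For large $N$, put $q=\lceil N^\beta\rceil$ and $R=N^{1-2\beta}$. Let $P\sim R/\log R$ be the number of primes in $[R,2R]$. For such a prime $p$, call $n\in\Z^d$ \emph{good} if
$$\Big\|\frac{|n|^2}p-pq^2t^2\Big\|\ge\frac1{10}.$$
This depends only on $n$ modulo $p$. It excludes at most $p/5+1$ residues of $|n|^2$, and squaring modulo $p$ is at most two-to-one. So at least $p^d/2$ residue classes are good.

If $x=n/(pq)$ with $n$ good, and $y=k/q$ with $k\in\Z^d$, then
$$pq^2|x-y|^2=\frac{|n-pk|^2}p\equiv\frac{|n|^2}p\pmod1 .$$
Since $pq^2\le8N$, it follows that $\big||x-y|^2-t^2\big|\ge1/(80N)$. Thus, with $\delta=c(t)/N$ and $c(t)$ small, no point within $\delta$ of such an $x$ is at distance $t$ from a point within $\delta$ of $q^{-1}\Z^d$.

We next extract a separated set from the points $x$. Put $\varrho=(PR^d)^{-1/d}$. Form a graph on the good pairs $(p,n\bmod p)$, joining two of them if the points $n/p$ and $n'/p'$ are within $\varrho$ in $\R^d/\Z^d$. There are at least $PR^d/2$ vertices.

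Vertices with the same $p$ are not joined, since $\varrho<1/(2R)$. For $p\ne p'$, the Chinese remainder theorem shows that $(n,n')\mapsto n/p-n'/p'$ is injective on residue classes, with values in $(pp')^{-1}\Z^d/\Z^d$. As $\varrho R^2\ge1$, each pair of primes contributes $O((\varrho R^2)^d)$ edges. The total number of edges is $O(P^2\varrho^dR^{2d})=O(PR^d)$. The average degree is therefore bounded, and there is an independent set of size $\gtrsim PR^d=\varrho^{-d}$.

Lift this set to $\R^d$ and dilate it by $1/q$. The result $X_N$ is $q^{-1}\Z^d$-periodic and $(\varrho/q)$-separated, and its density is comparable to
$$(q/\varrho)^d\asymp N^{d+1-(d+2)\beta}/\log N .$$
By Lemma \ref{lem periodic}, the $\delta$-neighborhoods of $X_N$ support an $a$-thick sequence. Since $d\beta>b$, those of $q^{-1}\Z^d$ support a $b$-thick sequence.

Now carry out two thinnings at once, with gauges $\tau^a$ and $\tau^b$. At the $n$th step, use these two sequences for the $n$th element $t$ of $T$, with the same large $N$. By \eqref{eqn limit}, we obtain compact sets with $\mathcal H^a(E)>0$, $\mathcal H^b(F)>0$ and $\Delta(E,F)\cap T=\emptyset$. Passing to compact subsets of positive finite measure \cite[Ch.~8]{Mat95} makes the dimensions exactly $a$ and $b$. \qed

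\subsection{Gaps between values of quadratic forms (Thm.~\ref{thm gaps})} We may assume that $\theta<1$. Choose $s$ with $s_0<s<d$ and $s(1-\theta)<d/2$. Suppose that $[X,X+X^\theta]$ misses $Q(\Z^d)$ for a sequence of values $X\to\infty$.

Let $\Gamma\subset\R^d$ be a lattice whose set of squared lengths is $Q(\Z^d)$. Given $t>0$, put $h=t(X+X^\theta/2)^{-1/2}$. For $x,y\in h\Gamma$,
$$\big||x-y|^2-t^2\big|\ge h^2X^\theta/2\gtrsim X^{\theta-1}.$$
Hence the closed $\delta$-neighborhood of $h\Gamma$ omits the distance $t$ when $\delta=c(t)X^{\theta-1}$ and $c(t)$ is small. The density of $h\Gamma$ is comparable to $X^{d/2}$, and $X^{d/2}\delta^s\to\infty$. So Lemma \ref{lem periodic} gives an $s$-thick sequence supported in these neighborhoods.

A thinning, with $t$ running through the positive rationals, produces a compact set of dimension at least $s>s_0$ with no positive rational distance. This contradicts the hypothesis. \qed

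\subsection{The corollaries} Take $T=\mathbb Q\cap(0,\infty)$ throughout.

Cor.~\ref{cor const} follows from Thm.~\ref{thm surface}, since residual subsets of $C^m(M)$ are dense and we may assume $m\ge3$.

In Cor.~\ref{cor line} we have $b<d/2$ and $a<d$. The hypotheses of Thm.~\ref{thm two} thus hold with strict inequalities, and persist when $a$ and $b$ are slightly increased.

In Cor.~\ref{cor fat}, the upper bound on $b$ makes the range of $a$ nonempty and implies $b<d/2$, while $b>1$ implies $a<d$. The two assertions then follow from Thms.~\ref{thm measure} and \ref{thm two}.

Cor.~\ref{cor squares} is Thm.~\ref{thm gaps} with $d=2$ and $Q(n)=n_1^2+n_2^2$, since $1-1/s_0<1/4$ exactly when $s_0<4/3$.

\section{Final comment}\label{sec comment}

The gain in Thm.~\ref{thm surface} tends to zero as $m\to\infty$, and we have not tried to optimize its rate. We do not obtain a set of dimension greater than one for any smooth metric, and we make no claim about the Lebesgue measure of the distance sets in Thms.~\ref{thm surface} and \ref{thm smooth}.

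The perturbation is used only to supply the common denominator in Lemma \ref{lem rational}. For the flat metric, the slopes in that lemma are
$$\frac{b_j-a_i}{\sqrt{1-(b_j-a_i)^2}}.$$
Suppose that, for a fixed $K$ and arbitrarily large $N$, one could choose the $a_i$ and $b_j$, one in each of the intervals of Step 2, so that these numbers satisfy the conclusion of the lemma. Step 5 would then give a counterexample in the Euclidean plane. We know of no such choice. In the other direction, Cors.~\ref{cor const} and \ref{cor squares} show that a proof of the threshold $1$ in the Euclidean plane could not be stable under perturbations of finite smoothness, and would have to solve the gap problem for sums of two squares.

\end{document}
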